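\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\1}{\mathbb I}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nv}[1]{\|#1\|_{\mathrm v}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\bto}{\overset{d^*}{\to}_p}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\cN}{\mathcal N}

\begin{document}
\begin{center}
{\Large VALIDITY, FAILURE AND REPAIR OF THE BOOTSTRAP\\[3pt] FOR HAWKES AND GENERAL POINT PROCESSES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cavaliere, Lu, Rahbek and St\ae rk-\O stergaard proved validity of the parametric fixed intensity and recursive intensity bootstraps (FIB and RIB) for point processes. For the non-parametric versions, which resample time-changed waiting times, they treated only the homogeneous Poisson process. We give the first-order theory of all four schemes. The parametric schemes need no conditions beyond those used for the estimator. The non-parametric FIB is valid when the derivatives of the log-intensity have integrable variation in time. The non-parametric RIB is in general invalid. Under a stability condition, its distribution is shifted by an explicit random vector, and we characterize when the shift vanishes. The limiting coverage of a nominal $95\%$ interval can fall to $92.0\%$, and no lower. The failure occurs for every stationary linear Hawkes process with a non-zero regular kernel, including exponential and power law kernels. Centering at the bootstrap median restores validity.
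\end{abstract}

\section{Introduction}

Likelihood inference for self-exciting point processes goes back to Ogata (1978). Its Gaussian approximations can be poor in samples of realistic length, which led Cavaliere, Lu, Rahbek and St\ae rk-\O stergaard (2023) [CLRS] to study the bootstrap. They draw waiting times in the transformed time scale and map them back through an estimated intensity. This intensity is either frozen at its path in the data (FIB) or rebuilt from the bootstrap events (RIB). The waiting times are either exponential (parametric) or resampled from rescaled residuals (non-parametric).

The main results of CLRS, their Theorems 3 and 4, establish validity of the two parametric schemes under conditions stronger than those used for the estimator. The non-parametric schemes are justified only for the homogeneous Poisson process, and the general case is left open in their Section 5. We know of no later solution. Kling and Vetter (2024) adapt the parametric schemes to goodness-of-fit testing, with proofs for inhomogeneous Poisson processes.

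The statement one would like is that all four schemes are valid whenever the usual conditions for the estimator hold. We determine how much of it is true, through four contributions.

The first is to prove it for both parametric schemes, with any $\sqrt T$-consistent bootstrap true value (Theorem \ref{t1}).

The second is to prove it for the non-parametric FIB under a condition on the paths of the log-intensity derivatives (Theorem \ref{t2}). An example shows that this condition cannot simply be deleted.

The third is to disprove it for the non-parametric RIB. Theorem \ref{t3} gives the random limit of the bootstrap distribution, a necessary and sufficient condition for validity, and a correction that needs no additional resampling. Corollary \ref{c1} gives the limiting coverage and its sharp lower bound.

The fourth is to verify all assumptions for linear Hawkes processes and to show that the non-parametric RIB always fails for them (Theorem \ref{t4}). With an exponential kernel, its intervals undercover for the baseline, the jump size, the decay rate and the branching ratio.

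Several ideas come from earlier work. Theorem \ref{t1} uses the contiguity approach to the parametric bootstrap, as in Beran (1997). The failure of the RIB is related to that of the residual bootstrap for $M$-estimators with an uncentered score (Shorack, 1982; Lahiri, 1992). CLRS rescale the residuals to remove such a bias, and we show that rescaling removes only part of it. Our expansion of the residual process is of the type found in Durbin (1973) and Hjort (1990), and the operator $\psi$ below appears in Efron and Johnstone (1990). Random limit bootstrap measures are studied by Cavaliere and Georgiev (2020).

\subsection*{Structure of the paper}
Sections \ref{s2} and \ref{s3} describe the model and the algorithms. Sections \ref{s4} and \ref{s5} treat the parametric and non-parametric schemes, Section \ref{s6} treats Hawkes processes, and Section \ref{s7} concludes. Proofs are in the Appendix.

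\subsection*{Notation}
$P^*$ and $E^*$ are conditional on the data, and $\bto$ is conditional weak convergence in probability. The symbols $O_p$, $o_p$ and $\pto$ refer to the joint law of data and bootstrap as $T\to\infty$. We write $\partial$ for differentiation in $\theta$, $|\cdot|$ for the Euclidean (Frobenius) norm, $\|\cdot\|_U$ for its supremum over $\theta\in U$, $\TV$ for total variation, and $C$ for a generic constant.

\section{Likelihood-based analysis of the point process}\label{s2}

\subsection{The model}
Let $N$ be a simple, stationary and ergodic point process on $\mathbb R$ with natural filtration $(\mathcal F_t)$, observed up to time $T$. Its events in $(0,T]$ are $t_1<\dots<t_n$, and $t_0:=0$. For $\theta\in\mathbb R^d$, let $\lambda(t;\theta)>0$ be a fixed measurable function of the events before $t$, as seen from $t$. The intensity of $N$ is $\lambda(t):=\lambda(t;\theta_0)$, and $dM:=dN-\lambda\,dt$. The log-likelihood is
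\[
\ell_T(\theta)=\int_0^T\log\lambda(t;\theta)\,dN(t)-\int_0^T\lambda(t;\theta)\,dt .
\]
Put $\xi(t;\theta):=\partial\log\lambda(t;\theta)$, $\xi(t):=\xi(t;\theta_0)$ and $\zeta(t;\theta):=\partial^2\log\lambda(t;\theta)$. For a stationary predictable process $X$, write $\av X:=E[\lambda(0)X(0)]$, and let $m:=\av1$.

\begin{assumption}\label{a1}
The map $\theta\mapsto\lambda(t;\theta)$ is twice continuously differentiable on a closed ball $U$ centered at $\theta_0$. Moreover, $\av{1+|\xi|^2+\|\zeta\|_U}+E\|\partial^2\lambda(0;\cdot)\|_U<\infty$ and $I:=\av{\xi\xi'}>0$.
\end{assumption}

For interior $\theta_0$ this follows from Assumptions 1 and 2 of CLRS. To see this, use $\zeta=\partial^2\lambda/\lambda-\xi\xi'$ at $\theta_0$, and their third derivative bounds to pass to the supremum over $U$.

The function $H(\theta):=\av{\zeta(\cdot;\theta)}-E\partial^2\lambda(0;\theta)$ is continuous and $H(\theta_0)=-I$. We shrink $U$ so that $H\le-I/2$ on $U$. As in Lemma A.1 of CLRS, estimators are local: $\hat\theta_T$ and its bootstrap analogue are maximizers over $U$.

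\subsection{Asymptotic theory}
The transformed waiting times $v_i:=\int_{t_{i-1}}^{t_i}\lambda\,dt$ are i.i.d.\ unit exponential. Let $A(t)$ be the integral of $\lambda$ from the last event before $t$ up to $t$. The probability $P^\circ:=m^{-1}\lambda(0)\cdot P$ describes the past of a typical event, and under it $A(0)$ is unit exponential. Define
\begin{equation}\label{eK}
\bar g(v):=E^\circ[\xi(0)\mid A(0)=v],\qquad \tilde g:=\bar g-E^\circ\xi(0),\qquad K:=\av{\tilde g(A)\tilde g(A)'} .
\end{equation}
Then $\av{\tilde g(A)\xi'}=K$ and $0\le K\le I$. Thus $K$ is the part of the information explained by the current transformed waiting time. Put
\[
Z_T:=T^{-1/2}\int_0^T\xi\,dM,\qquad W_T:=T^{-1/2}\int_0^T\tilde g(A)\,dM .
\]
Under Assumption \ref{a1}, the ergodic theorem, the martingale central limit theorem (CLT) and Lemma \ref{lq} give
\begin{equation}\label{emle}
\sqrt T(\hat\theta_T-\theta_0)=I^{-1}Z_T+o_p(1),\qquad
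\begin{pmatrix}Z_T\\W_T\end{pmatrix}\dto\cN\left(0,\begin{pmatrix}I&K\\K&K\end{pmatrix}\right),
\end{equation}
and $LR_T:=2(\ell_T(\hat\theta_T)-\ell_T(\theta_0))=Z_T'I^{-1}Z_T+o_p(1)$.

\section{The bootstrap}\label{s3}

Throughout, the bootstrap true value $\theta_T^*\in U$ is a function of the data with
\[
h_T:=\sqrt T(\theta_T^*-\theta_0)=O_p(1).
\]
This covers the unrestricted estimator, and the restricted estimator under a smooth null hypothesis. Let $\hat v_i:=\int_{t_{i-1}}^{t_i}\lambda(t;\theta^*_T)\,dt$ for $i\le n$, let $\bar v$ be their average, and let $F_T$ be the empirical distribution of the $\hat v_i/\bar v$.

For the FIB, set $\lambda^*(t;\theta):=\lambda(t;\theta)$. For the RIB, $\lambda^*(t;\theta)$ is the model intensity computed from the original events up to time $0$ and the bootstrap events thereafter. In both cases $\Lambda^*(t):=\int_0^t\lambda^*(u;\theta_T^*)\,du$. Algorithms 1--3 of CLRS can then be stated together.

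\medskip\noindent\textsc{Algorithm}

\noindent(i) Draw $V_1,V_2,\dots$ independently from the unit exponential law (parametric) or from $F_T$ (non-parametric). Put $S_k:=V_1+\dots+V_k$ and $S_0:=0$.

\noindent(ii) Solve $\Lambda^*(t_k^*)=S_k$ successively, with $t_0^*:=0$. Let $N^*$ count the $n^*$ solutions in $(0,T]$, and put $M^*:=N^*-\Lambda^*$.

\noindent(iii) Let $\hat\theta_T^*$ maximize $\ell_T^*(\theta):=\int_0^T\log\lambda^*(t;\theta)\,dN^*(t)-\int_0^T\lambda^*(t;\theta)\,dt$, and put $LR_T^*:=2(\ell^*_T(\hat\theta_T^*)-\ell_T^*(\theta_T^*))$.

\medskip
We call a scheme \emph{valid} if it satisfies the conclusions of Theorem 3 in CLRS:
\[
\sup_{x\in\mathbb R^d}\big|P^*(\sqrt T(\hat\theta_T^*-\theta_T^*)\le x)-P(\sqrt T(\hat\theta_T-\theta_0)\le x)\big|\pto0,\qquad LR_T^*\bto\chi^2_d .
\]

\section{Validity of the parametric bootstrap}\label{s4}

\begin{theorem}\label{t1}
Under Assumption \ref{a1}, the parametric FIB and the parametric RIB are valid.
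\end{theorem}

\begin{remark}
For the FIB, CLRS also require third moments of $\partial\lambda$, and either a lower bound on $\lambda$ or a bound on $\xi$. For the RIB they require domination uniformly over data generating parameters. None of this is needed here, nor are third derivatives or stationarity at parameters other than $\theta_0$. In exchange, we take $\theta^*_T$ to be $\sqrt T$-consistent rather than merely consistent.
\end{remark}

\section{Non-parametric FIB and RIB}\label{s5}

\subsection{Preliminaries}
Since $F_T$ is discrete, contiguity is no longer available and $M^*$ is not a martingale. We work with the process
\[
y(t):=\big(\xi(t),\ \xi(t)\xi(t)',\ \zeta(t;\cdot)\big),
\]
with values in the Banach space $\mathcal Y:=\mathbb R^d\times\mathbb R^{d\times d}\times C(U;\mathbb R^{d\times d})$. Starred versions $y^*,\xi^*,\zeta^*$ are computed from $\lambda^*$. In particular $\xi^*(t)$ is evaluated at $\theta_0$.

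\begin{assumption}\label{a2}
The paths of $y$ are left-continuous, and $E[\|y(0)\|+\TV_{[0,1]}y]<\infty$.
\end{assumption}

For a process $X^*$ of this kind, define its $k$th \emph{profile} $X_k(v)$, $v>0$, as the value that $X^*(t_k^*)$ would take if $V_k$ were equal to $v$. Set $X_k(v):=0$ if $t_k^*$ would exceed $T$. The function $X_k$ is determined by the data and $V_1,\dots,V_{k-1}$.

For a left-continuous function $u$ of locally bounded variation on $(0,\infty)$, let the measure $du$ include an atom $u(0+)$ at zero, so that $u(v)=du([0,v))$. Put
\[
\nv u:=\int_{[0,\infty)}(1+x)^{-2}|du|(x),\qquad \psi_u(v):=u(v)-\int_0^vu(x)\,dx .
\]
A sequence $(u_k)$ of such functions is \emph{tame} if each $u_k$ is determined by the data and $V_1,\dots,V_{k-1}$, and
\[
\sum_k\nv{u_k}=O_p(T),\qquad \sup_{k,v}\|u_k(v)\|=o_p(T).
\]
With $\chi_x(v):=\1(v>x)-(v-x)^+$ we have $\psi_u(v)=\int\chi_x(v)\,du(x)$. Hence
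\begin{equation}\label{edec}
\int_0^TX^*dM^*=\sum_k\psi_{X_k}(V_k),\qquad \int\psi_u\,dF_T=\int e_T\,du,\qquad e_T(x):=\int\chi_x\,dF_T .
\end{equation}

These identities explain our results. Rescaling by $\bar v$ gives $e_T(0)=0$, but elsewhere $e_T$ is of order $T^{-1/2}$. The bootstrap score therefore has a drift of order $T^{1/2}$, determined by the average of the profiles $\xi_k$. For the FIB this average is asymptotically constant, so only $e_T(0)$ matters. For the RIB it converges to $\bar g$.

\subsection{Validity of the FIB}

\begin{theorem}\label{t2}
Under Assumptions \ref{a1} and \ref{a2}, the non-parametric FIB is valid.
\end{theorem}

\begin{remark}\label{rrough}
Theorem \ref{t2} is false under Assumption \ref{a1} alone. Let $N$ be unit Poisson and $\lambda(t;\theta)=\exp(\theta_1+\theta_2x(t))$, with $\theta_0=0$. Here $x(t)$ indicates that the time since the last event lies in a dense open set of exponential probability $p<1$.

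For $\theta_T^*=(\eta,0)$ with $|\eta|<1/T$, the possible bootstrap event times are $e^{-\eta}\sigma$, where $\sigma$ ranges over a finite set not depending on $\eta$. For $\eta$ in a dense open set, all of these times have $x=1$. Take the first rational such $\eta$ in a fixed enumeration. Then, uniformly on $U$,
\[
T^{-1}\ell_T^*(\theta)\pto\theta_1+\theta_2-e^{\theta_1}(1-p+pe^{\theta_2}).
\]
The limit has non-zero gradient at $0$, so $\hat\theta_T^*$ is not even consistent.
\end{remark}

\subsection{Failure and repair of the RIB}
For the RIB we need the recursion to remain stable when it is driven by $F_T$. Let $A^*(t):=\Lambda^*(t)-\Lambda^*(t^*_{k-1})$ for $t_{k-1}^*<t\le t_k^*$. Call $(w,\varphi)$ a \emph{test pair} if $w:[0,\infty)\to\mathbb R$ is bounded and Lipschitz, and $\varphi:\mathcal Y\to\mathbb R$ is Lipschitz with $\varphi(0)=0$.

\begin{assumption}\label{a3}
For the non-parametric RIB:

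\noindent(a) $n^*<\infty$ with probability tending to one, and the profiles $(y_k)$ are tame;

\noindent(b) $T^{-1}\int_0^Tw(A^*)\varphi(y^*)\,d\Lambda^*\pto\av{w(A)\varphi(y)}$ for every test pair, and
\begin{equation}\label{eulln}
\Big\|T^{-1}\int_0^T\partial^2\lambda^*(t;\cdot)\,dt-E\partial^2\lambda(0;\cdot)\Big\|_U\pto0 .
\end{equation}
\end{assumption}

No rate is required in (b). Define
\[
B_T:=I^{-1}(W_T-Kh_T),\qquad \Sigma:=I^{-1}(K-KI^{-1}K)I^{-1}.
\]

\begin{theorem}\label{t3}
Under Assumptions \ref{a1}--\ref{a3}, the non-parametric RIB has the following properties.

\noindent(i) $\sqrt T(\hat\theta_T^*-\theta_T^*)-B_T\bto\cN(0,I^{-1})$, and $LR_T^*=T|I^{1/2}(\hat\theta_T^*-\theta_T^*)|^2+o_p(1)$.

\noindent(ii) If $\theta_T^*=\hat\theta_T$, then $B_T\dto\cN(0,\Sigma)$, asymptotically independently of $\sqrt T(\hat\theta_T-\theta_0)$, and the scheme is valid if and only if $K=KI^{-1}K$. If $\theta_T^*=\theta_0$, it is valid if and only if $K=0$.

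\noindent(iii) Let $\theta_T^c$ be the coordinatewise median of $\hat\theta_T^*$ under $P^*$. Then
\[
\sqrt T(\hat\theta_T^*-\theta_T^c)\bto\cN(0,I^{-1}),\qquad 2(\ell_T^*(\hat\theta_T^*)-\ell_T^*(\theta_T^c))\bto\chi_d^2 .
\]
\end{theorem}

\begin{corollary}\label{c1}
Let Assumptions \ref{a1}--\ref{a3} hold, $\theta_T^*=\hat\theta_T$ and $c\ne0$. The non-parametric RIB percentile interval for $c'\theta_0$ with nominal level $2\Phi(z)-1$, where $\Phi$ is the standard normal distribution function, has limiting coverage
\[
2\Phi\Big(\frac z{\sqrt{1+\rho_c}}\Big)-1,\qquad \rho_c:=\frac{c'\Sigma c}{c'I^{-1}c}\in[0,\tfrac14].
\]
The value $\rho_c=1/4$ is attained. If $\Sigma\ne0$, the bootstrap likelihood ratio test of $\theta=\theta_0$ has limiting size strictly below its nominal level.
\end{corollary}

\begin{remark}
(i) At the nominal level $95\%$, the value $\rho_c=1/4$ gives coverage $92.0\%$.

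\noindent(ii) The matrix $K-KI^{-1}K$ is the second moment $\av{rr'}$ of $r=\tilde g(A)-KI^{-1}\xi$. So the unrestricted scheme is valid exactly when $\tilde g(A)$ is a linear transformation of $\xi$. This holds with $K=0$ if $\xi$ is constant between events, as in the Poisson example of CLRS and in exponential autoregressive conditional duration models. It also holds for renewal models whose hazard has a free multiplicative constant.
\end{remark}

\section{Hawkes processes}\label{s6}

Let $N$ be the stationary Hawkes process with
\[
\lambda(t;\theta)=\mu+\int_{(-\infty,t)}\gamma(t-s;\vartheta)\,dN(s),\qquad\theta=(\mu,\vartheta')'.
\]

\begin{assumption}\label{a4}
On $U$, $\mu>0$ and $\gamma\ge0$, and $a:=\int_0^\infty\gamma(x;\vartheta_0)\,dx\in(0,1)$. For $j\le2$, the functions $\partial^j\gamma$ and their first derivatives in $x$ are continuous on $[0,\infty)\times U$, and are bounded in norm by a finite, non-increasing, integrable function $\Gamma(x)$. The components of $\partial_\vartheta\gamma(\cdot;\vartheta_0)$ are linearly independent.
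\end{assumption}

For small $U$ this covers $\alpha e^{-\beta x}$ and $\alpha(x+\beta)^{-\delta}$ whenever $\alpha,\beta>0$, $\delta>1$ and $a<1$.

\begin{theorem}\label{t4}
Let Assumption \ref{a4} hold.

\noindent(i) Assumptions \ref{a1}--\ref{a3} hold. Hence both parametric schemes, the non-parametric FIB and the median-centered non-parametric RIB are valid.

\noindent(ii) The non-parametric RIB is invalid, both for $\theta_T^*=\hat\theta_T$ and for $\theta_T^*=\theta_0$. More precisely, $K\ne0$, and $\rho_c>0$ if and only if $KI^{-1}c\ne0$.

\noindent(iii) For the exponential kernel, $\rho_c>0$ unless $c$ is proportional to the gradient of the mean intensity $\mu/(1-\alpha/\beta)$. In particular, by the delta method, the intervals for $\mu$, $\alpha$, $\beta$ and $\alpha/\beta$ all undercover in the limit.
\end{theorem}

\begin{remark}
The simulations of CLRS agree with these findings. In their Table 2 with $T=200$, the coverage for $\beta$ is $92.6$--$94.5\%$ for the non-parametric RIB. It is $94.4$--$96.9\%$ for the parametric RIB and $94.3$--$95.0\%$ for the non-parametric FIB. In their Table 4 with $T=200$, the non-parametric RIB test rejects in $3.5$--$4.9\%$ of samples, less often than the parametric RIB test in all nine designs.
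\end{remark}

\section{Conclusions}\label{s7}

Freezing the intensity does more than simplify the bootstrap: it also cancels the leading error of the residual distribution. A recursive scheme passes this error on to the estimator and has to be recentered.

Some questions are not settled here. Remark \ref{rrough} uses an artificial $\theta_T^*$, and we do not know whether Assumption \ref{a2} can be dropped when $\theta_T^*=\hat\theta_T$. Outside the linear Hawkes class, Assumption \ref{a3} has to be checked model by model. All our results assume a correctly specified intensity.

\appendix
\section*{Appendix}

Section \ref{sA} collects auxiliary results. Sections \ref{sB}, \ref{sC} and \ref{sD} contain the proofs for Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Auxiliary results}\label{sA}

\subsection{Quadratic expansion}

\begin{lemma}\label{lq}
Let $L_T$ be random $C^2$ functions on $U$ with $\|T^{-1}\partial^2L_T-H\|_U\pto0$. Let $\theta_T\pto\theta_0$ and $Z:=T^{-1/2}\partial L_T(\theta_T)=O_p(1)$. Then, uniformly for bounded $h$,
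\[
L_T(\theta_T+h/\sqrt T)-L_T(\theta_T)=h'Z-\tfrac12h'Ih+o_p(1),
\]
and the maximizer $\check\theta$ of $L_T$ satisfies $\sqrt T(\check\theta-\theta_T)=I^{-1}Z+o_p(1)$.
\end{lemma}

\begin{proof}
The expansion is Taylor's formula. With probability tending to one, $T^{-1}\partial^2L_T\le-I/4$ on $U$, so $\sqrt T|\check\theta-\theta_T|\le C|Z|$. Thus $\check\theta$ is interior, and we may expand $\partial L_T(\check\theta)=0$ around $\theta_T$.
\end{proof}

\subsection{The residual process}
Put $\iota_x(v):=\1(v>x)-e^{-x}$, $D_T(x):=F_T((x,\infty))-e^{-x}$, $\varepsilon_T:=nT^{-1/2}e_T$ and
\[
\tilde\varepsilon_T(x):=T^{-1/2}\int_0^T\iota_x(A)\,dM-\av{\iota_x(A)\xi'}h_T .
\]

\begin{lemma}\label{lres}
Under Assumptions \ref{a1} and \ref{a2}, for every $p\ge0$:

\noindent(a) $\sup_{x\ge0}(1+x)^p|\varepsilon_T(x)-\tilde\varepsilon_T(x)|\pto0$;

\noindent(b) $(1+x)^p\varepsilon_T(x)$ is asymptotically tight in the supremum norm, and its weak limit points have continuous paths vanishing at infinity;

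\noindent(c) $\sup_{x\ge0}(1+x)^p(|e_T(x)|+|D_T(x)|)=O_p(T^{-1/2})$. In particular, every moment of $F_T$ is $O_p(1)$.
\end{lemma}

\begin{proof}
For a positive process $l$, let $A^l(t)$ be its integral from the last of $t_0,t_1,\dots$ before $t$ up to $t$. Since $A^\lambda$ and $A$ differ only on $(0,t_1]$, we may replace $A$ by $A^\lambda$ in the integrals over $(0,T]$.

\emph{Step 1: reduction.} Assumption \ref{a1} and Taylor's formula give $E(\|\lambda\|_U+\|\partial\lambda\|_U)<\infty$. Hence $\sum_i\hat v_i=\sum_iv_i+O_p(\sqrt T)=n+O_p(\sqrt T)$, and $c_T:=-\sqrt T\log\bar v=O_p(1)$. Put $\lambda_{h,c}(t):=e^{c/\sqrt T}\lambda(t;\theta_0+h/\sqrt T)$. Then
\[
\big|\sqrt T\log(\lambda_{h,c}/\lambda)-c-h'\xi\big|\le T^{-1/2}|h|^2\|\zeta\|_U .
\]
By Assumption \ref{a2} and the Borel--Cantelli lemma, $\sup_{0\le t\le T}\|y(t)\|=o(T)$ a.s. So $\sup_t|\xi|=o(\sqrt T)$ and $T^{-2}\int_0^T\|\zeta\|_U^2\lambda\,dt\to0$. It follows that, uniformly for bounded $(h,c)$,
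\begin{equation}\label{eratio}
\sup_{0\le t\le T}|\lambda_{h,c}/\lambda-1|\pto0,\qquad
\frac1T\int_0^T\big(\sqrt T(\lambda_{h,c}/\lambda-1)-c-h'\xi\big)^2\lambda\,dt\pto0 .
\end{equation}
Let $\tilde\lambda:=\lambda_{h_T,c_T}$, $\tilde A:=A^{\tilde\lambda}$ and $r:=\sqrt T(\tilde\lambda/\lambda-1)$. Since $\max_{i\le n+1}v_i=O_p(\log T)$, we have $\tilde A\le2A\le\log^2T$ on $(0,T]$ with probability tending to one. For $x>\log^2T$ we then have $\varepsilon_T(x)=0$ and $|\tilde\varepsilon_T(x)|\le O_p(1)e^{-x/2}$. So it suffices to consider $x\le\log^2T$.

We have $\tilde A(t_i)=\hat v_i/\bar v$ and $\int_0^{t_n}(dN-\tilde\lambda\,dt)=0$. Therefore $\sqrt T\varepsilon_T(x)=\int_0^{t_n}\iota_x(\tilde A)(dN-\tilde\lambda\,dt)$, and
\begin{equation}\label{esplit}
\varepsilon_T(x)=\frac1{\sqrt T}\int_0^T\iota_x(\tilde A)\,dM-\frac1T\int_0^T\iota_x(\tilde A)r\lambda\,dt+O_p\Big(\frac{\log T}{\sqrt T}\Big).
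\end{equation}
We shall also use the inequality
\begin{equation}\label{eind}
\int_0^T|\1(A^l>x)-\1(A^{l'}>x')|\,l\,dt\le2\int_0^T|l-l'|\,dt+2(n+1)|x-x'| .
\end{equation}
It holds because, between two consecutive events, $dA^l=l\,dt$, and the indicators differ only if $|A^l-x|$ is at most $|x-x'|$ plus the integral of $|l-l'|$ over that interval.

\emph{Step 2: the first term of \eqref{esplit}.} We may restrict $(h_T,c_T)$ to a fixed box. Divide the box into cells of diameter at most $T^{-1/2}$, and $[0,\log^2T]$ into intervals $[x^-,x^+]$ of length at most $1/T$. The number of cell--interval pairs is polynomial in $T$.

Let $\lambda^+$ and $\lambda^-$ be the supremum and infimum of $\lambda_{h,c}$ over a cell. They are predictable. Uniformly over cells, $\int_0^T(\lambda^+-\lambda^-)\,dt=O_p(1)$, $\int_0^T|\lambda^\pm-\lambda|\,dt=O_p(\sqrt T)$, and $\lambda\le2\lambda^+$ with probability tending to one.

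If $(h_T,c_T)$ is in the cell and $x\in[x^-,x^+]$, then $\pi:=\1(\tilde A>x)-\1(A>x)$ lies between the predictable processes
\[
\pi^-:=\1(A^{\lambda^-}>x^+)-\1(A>x^-),\qquad \pi^+:=\1(A^{\lambda^+}>x^-)-\1(A>x^+).
\]
By \eqref{eind}, uniformly over all pairs, $\int_0^T(\pi^+-\pi^-)\lambda\,dt=O_p(1)$ and $\int_0^T|\pi^\pm|\lambda\,dt=O_p(\sqrt T)$. The first bound gives $|\int_0^T\pi\,dM|\le\max_\pm|\int_0^T\pi^\pm dM|+O_p(1)$.

For predictable $f$ with $|f|\le1$, Lemma 2.1 of van de Geer (1995) states that
\[
P\Big(\Big|\int_0^Tf\,dM\Big|\ge s,\ \int_0^Tf^2\lambda\,dt\le b\Big)\le2\exp\Big(-\frac{s^2}{2(s+b)}\Big).
\]
Take $s=T^{2/5}$ and $b=T^{3/5}$. A union bound gives $\sup_x|\int_0^T\pi\,dM|=O_p(T^{2/5})$. As the weight $(1+x)^p$ is $O(\log^{2p}T)$, we may replace $\tilde A$ by $A$ in the first term.

\emph{Step 3: the second term.} We have $(1+x)^p|\iota_x(\tilde A)|\le C(1+A)^p$ and $\av{(1+A)^{2p}}<\infty$. By \eqref{eratio} and the Cauchy--Schwarz inequality, $r$ may be replaced by $c_T+h_T'\xi$. By \eqref{eind} and the same inequality, replacing $\tilde A$ by $A$ then costs $O_p(T^{-1/4}\log^{2p}T)$.

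For $X=1$, or the positive or negative part of a component of $\xi$, the ergodic theorem gives $T^{-1}\int_0^T\1(A>x)X\lambda\,dt\to\av{\1(A>x)X}$. Both sides are monotone in $x$ and the limit is continuous, so the convergence is locally uniform. It is also uniform with the weight $(1+x)^p$, because the range $x>L$ is controlled by $\av{(1+A)^p\1(A>L)X}$, which tends to $0$ as $L\to\infty$. Since $\av{\iota_x(A)}=0$, the term in $c_T$ disappears, and (a) follows.

\emph{Step 4: parts (b) and (c).} Up to the negligible interval $(t_n,T]$, the first term of $\tilde\varepsilon_T$ is
\[
T^{-1/2}\sum_{i\le n}\big(\chi_x(v_i)-e^{-x}\chi_0(v_i)\big).
\]
The functions $(1+x)^p\chi_x$ are differences of members of two VC-subgraph classes with envelope $(1+v)^{p+1}$, so they form a Donsker class. They are centered, $L^2$-continuous in $x$, and tend to zero in $L^2$ as $x\to\infty$. Donsker's theorem remains true for a random sample size with $n/T\pto m>0$ (van der Vaart and Wellner, 1996, Theorem 3.5.1). The second term of $\tilde\varepsilon_T$ is a fixed continuous, exponentially decaying function times $h_T$. This proves (b), and hence the bound on $e_T$ in (c).

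Finally, let $J(x):=\int_x^\infty D_T$. Then $e_T=D_T-J$, and $J(0)=0$ because $F_T$ has mean one. Solving $J'=-J-e_T$ gives $J(x)=-\int_0^xe^{u-x}e_T(u)\,du$. So the bound on $e_T$ passes to $J$ and to $D_T$.
\end{proof}

\subsection{Limit theory for bootstrap sums}

\begin{lemma}\label{lsum}
Let Assumptions \ref{a1} and \ref{a2} hold, and let the $V_k$ be drawn from $F_T$.

\noindent(i) If $(u_k)$ is real-valued and tame, and $w$ is bounded, then
\[
\sum_k\psi_{u_k}(V_k)=o_p(T),\qquad \sum_k\Big(\int_0^{V_k}wu_k\,dv-\int_0^\infty wu_ke^{-v}dv\Big)=o_p(T).
\]
(ii) If $(u_k)$ is $\mathbb R^d$-valued, $(u_k)$ and $(u_ku_k')$ are tame, and $T^{-1}\sum_k\int u_ku_k'e^{-v}dv\pto I$, then
\[
T^{-1/2}\sum_k\Big(\psi_{u_k}(V_k)-\int e_T\,du_k\Big)\bto\cN(0,I).
\]
\end{lemma}

\begin{proof}
Let $s_T:=\sup_{k,v}|u_k(v)|$. We use $|u_k(x)|\le(1+v)^2\nv{u_k}$ for $x\le v$, and condition the $k$th term on the data and $V_1,\dots,V_{k-1}$.

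(i) The conditional means in the two sums are $\int e_T\,du_k$ and $\int wu_kD_T\,dv$. By Lemma \ref{lres}(c) they are bounded by $O_p(T^{-1/2})\nv{u_k}$, uniformly in $k$. The conditional variances are at most $Cs_T\nv{u_k}\int(1+v)^4dF_T$, and their sum is $o_p(T^2)$. Lenglart's inequality gives the claim.

(ii) Now $s_T=o_p(\sqrt T)$. Write $\psi=\psi_{u_k}$. Under the exponential law, $\psi(V)$ is the integral of $u_k$ against a compensated one-jump process, so its second moment is $\int u_ku_k'e^{-v}dv$. Passing to $F_T$ adds $\int D_T\,d(\psi\psi')$. Since $|\psi(v)|\le(1+v)s_T$ and $|d\psi|\le|du_k|+|u_k|\,dv$, this term is bounded by $O_p(T^{-1/2})s_T\nv{u_k}$.

The conditional mean is bounded both by $2s_T$ and by $O_p(T^{-1/2})\nv{u_k}$, so its square obeys the same bound. These errors sum to $o_p(T)$. Hence the conditional variances sum to $TI+o_p(T)$.

The centered term is bounded by $(3+V_k)s_T$, and $|\psi(v)|^2\le(1+v)^4\nv{u_ku_k'}$. So the Lindeberg sum at level $\epsilon$ is at most
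\[
\frac CT\sum_k\nv{u_ku_k'}\int(1+v)^4\,\1\big(3+v>\epsilon\sqrt T/s_T\big)\,dF_T(v)+o_p(1)=o_p(1).
\]
The martingale CLT (Hall and Heyde, 1980, Corollary 3.1), applied conditionally on the data along subsequences, completes the proof.
\end{proof}

\section{Proof for the parametric bootstrap}\label{sB}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix the data, and let $P_T^\theta$ be the law of the bootstrap sample when the bootstrap true value is a non-random $\theta$. Under $P_T^{\theta_0}$, the FIB sample is Poisson with intensity $\lambda(t)$, and the RIB sample has the law of $N$ given $\mathcal F_0$.

Let $X$ be stationary and predictable with $\av{|X|}<\infty$. For almost all data, in $P_T^{\theta_0}$-probability,
\[
T^{-1}\int_0^TX^*\lambda^*(t;\theta_0)\,dt\to\av X,\qquad T^{-1}\int_0^TX^*dN^*\to\av X .
\]
For the RIB both limits follow from the ergodic theorem, which holds almost surely and hence under almost every conditional law. For the FIB the second follows from the first, by truncating $X$ and using Chebyshev's and Markov's inequalities.

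Apply these limits to $\zeta(\cdot;\theta)$ for $\theta$ in a countable dense set, and to the moduli of continuity of $\theta\mapsto\zeta(t;\theta)$. Together with the ergodic theorem for $\partial^2\lambda$, this gives $\|T^{-1}\partial^2\ell_T^*-H\|_U\to0$. Apply them next to $\xi\xi'$ and $|\xi|^2\1(|\xi|>L)$. This gives the variance and Lindeberg conditions of the martingale CLT, so $Z^*:=T^{-1/2}\partial\ell_T^*(\theta_0)\dto\cN(0,I)$. Thus Lemma \ref{lq} applies under $P_T^{\theta_0}$.

For both schemes, $\exp(\ell_T^*(\theta)-\ell_T^*(\theta_0))$ is the density of the absolutely continuous part of $P_T^\theta$ with respect to $P_T^{\theta_0}$ (Jacod, 1975). Let $\theta_T$ be non-random with $\sqrt T(\theta_T-\theta_0)\to h$. The log-density is then $h'Z^*-h'Ih/2+o_p(1)$. By Le Cam's first and third lemmas (van der Vaart, 1998, Chapter 6), $P_T^{\theta_T}$ is contiguous to $P_T^{\theta_0}$, and $Z^*\dto\cN(Ih,I)$ under $P_T^{\theta_T}$. In particular, explosion has vanishing probability. Under $P_T^{\theta_T}$, Lemma \ref{lq} now gives
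\[
\sqrt T(\hat\theta_T^*-\theta_T)=I^{-1}Z^*-h+o_p(1)\dto\cN(0,I^{-1}),\qquad LR_T^*\dto\chi_d^2 .
\]
As the sequence $\theta_T$ was arbitrary, for almost all data the convergence is uniform over bounded $h$. Substitute $h_T=O_p(1)$, and use \eqref{emle} and P\'olya's theorem.
\end{proof}

\section{Proofs for the non-parametric bootstrap}\label{sC}

\subsection{A common expansion}
Let $G_\varphi(v):=\av{\varphi(y)}$ for the FIB, and $G_\varphi(v):=mE^\circ[\varphi(y(0))\mid A(0)=v]$ for the RIB. Write $G$ for the vector obtained from $\varphi(y)=\xi$. Thus $G=\av\xi$ for the FIB and $G=m\bar g$ for the RIB.

\begin{lemma}\label{lcom}
Let Assumptions \ref{a1} and \ref{a2} hold. Suppose that $(y_k)$ is tame, that \eqref{eulln} holds, and that for every test pair
\begin{equation}\label{eprof}
\frac1T\sum_k\int_0^\infty w(v)\varphi(y_k(v))e^{-v}dv\pto\int_0^\infty w(v)G_\varphi(v)e^{-v}dv .
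\end{equation}
Then $\|T^{-1}\partial^2\ell_T^*-H\|_U\pto0$, the function $G$ has a version with $\nv G<\infty$, and
\[
T^{-1/2}\partial\ell_T^*(\theta_T^*)-m^{-1}\int\tilde\varepsilon_T\,dG\bto\cN(0,I).
\]
\end{lemma}

\begin{proof}
The sequences $(\varphi(y_k))$ are tame. By \eqref{eprof} with $w=1$ and Lemma \ref{lsum}(i), both $T^{-1}\int_0^T\varphi(y^*)\,d\Lambda^*$ and $T^{-1}\int_0^T\varphi(y^*)\,dN^*$ converge to $\av{\varphi(y)}$. Take for $\varphi$ the entries of $\zeta(\theta)$, and the moduli of continuity of $\zeta(\cdot)$. It follows that both averages of $\zeta^*(t;\theta)$ converge to $\av{\zeta(\cdot;\theta)}$ uniformly on $U$.

With \eqref{eulln}, this proves the claim on the Hessian. It also gives $\|\int_0^T\zeta^*dM^*\|_U=o_p(T)$, so that
\[
\partial\ell_T^*(\theta_T^*)=\int_0^T\xi^*(t;\theta_T^*)\,dM^*=\int_0^T\xi^*(t)\,dM^*+o_p(\sqrt T).
\]
By \eqref{edec} and Lemma \ref{lsum}(ii), $T^{-1/2}\partial\ell_T^*(\theta_T^*)-\Delta_T\bto\cN(0,I)$, where
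\[
\Delta_T:=T^{-1/2}\sum_k\int e_T\,d\xi_k=\frac Tn\int\varepsilon_T\,dG_T,\qquad G_T:=\frac1T\sum_k\xi_k .
\]
We have $\nv{G_T}=O_p(1)$. For $f\in C_c^\infty[0,\infty)$, \eqref{eprof} with $w(v)=f'(v)e^v$ gives
\[
\int f\,dG_T=-\int f'G_T\,dv\pto-\int f'G\,dv .
\]
Hence $|\int f'G\,dv|\le C\sup_x(1+x)^2|f(x)|$. So $G$ has a left-continuous version with $\nv G<\infty$, and $\int f\,d(G_T-G)\pto0$.

Fix $\epsilon>0$. By Lemma \ref{lres}(b) there are finitely many such $f$ for which, for large $T$ and with probability at least $1-\epsilon$, one of them satisfies $\sup_x(1+x)^2|\varepsilon_T-f|\le\epsilon$. Therefore $\int\varepsilon_T\,d(G_T-G)\pto0$. Lemma \ref{lres}(a) and $n/T\to m$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Consider any left-continuous $f$ on $[0,\infty)$ that depends only on the data and satisfies
\begin{equation}\label{ef}
\int_0^\infty\|f\|\,ds+\TV f=O_p(T),\qquad\sup\|f\|=o_p(T).
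\end{equation}
We claim that $u_k:=f(S_{k-1}+\cdot)$ is tame. The $P^*$-expected number of points $S_k$ in a closed unit interval is at most $1/F_T((1,\infty))=O_p(1)$, because at most one of them is followed by a gap longer than one. On any unit interval, $\sup\|f\|$ is at most the integral of $\|f\|$ plus the variation of $f$. Summing over unit intervals gives
\[
E^*\sum_k\nv{u_k}\le O_p(1)\Big(\int\|f\|\,ds+\TV f\Big)=O_p(T),
\]
which proves the claim.

The FIB profiles $y_k$ have this form, with $f(s):=y(\Lambda^{*-1}(s))$ for $s\le\Lambda^*(T)$ and $f(s):=0$ otherwise. Condition \eqref{ef} follows from Assumptions \ref{a1} and \ref{a2} and the first part of \eqref{eratio}. The same facts give $T^{-1}\int\varphi(f)\,ds\pto\av{\varphi(y)}$.

For a test pair, put $\bar f(s):=\int_0^\infty w(v)e^{-v}\varphi(f(s+v))\,dv$. This function also satisfies \eqref{ef}, and the left side of \eqref{eprof} is $T^{-1}\sum_{k\ge0}\bar f(S_k)$. By Lemma \ref{lsum}(i),
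\[
\sum_{k\ge0}\bar f(S_k)=\int_0^\infty\bar f\,ds+o_p(T)=\int_0^\infty we^{-v}dv\int_0^\infty\varphi(f)\,ds+o_p(T).
\]
This proves \eqref{eprof}, while \eqref{eulln} is the ergodic theorem. So Lemma \ref{lcom} applies. As $G$ is constant, $dG$ is an atom at zero, where $\tilde\varepsilon_T$ vanishes. Hence $T^{-1/2}\partial\ell_T^*(\theta_T^*)\bto\cN(0,I)$, and Lemma \ref{lq} gives validity.\qed

\subsection{Proof of Theorem \ref{t3}}
Since $\int_0^Tw(A^*)\varphi(y^*)\,d\Lambda^*=\sum_k\int_0^{V_k}w\varphi(y_k)\,dv$, Assumption \ref{a3} and Lemma \ref{lsum}(i) give \eqref{eprof}. So Lemma \ref{lcom} applies with $G=m\bar g$. For $v>0$,
\[
\int\iota_x(v)\,d\bar g(x)=\bar g(v)-\int_0^\infty\bar g(x)e^{-x}dx=\tilde g(v).
\]
By Fubini's theorem,
\[
\int\tilde\varepsilon_T\,d\bar g=W_T-\av{\tilde g(A)\xi'}h_T=W_T-Kh_T=IB_T .
\]
Part (i) now follows from Lemma \ref{lq}.

By (i), the scheme is valid if and only if $B_T\pto0$. If $\theta_T^*=\hat\theta_T$, then $IB_T=W_T-KI^{-1}Z_T+o_p(1)$. By \eqref{emle} this is asymptotically Gaussian jointly with $Z_T$, with variance $K-KI^{-1}K$ and zero covariance with $Z_T$. If $\theta_T^*=\theta_0$, then $IB_T=W_T\dto\cN(0,K)$. This proves (ii).

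Part (i) also gives $\sqrt T(\theta_T^c-\theta_T^*)=B_T+o_p(1)$. With the expansion in Lemma \ref{lq}, this proves (iii).\qed

\subsection{Proof of Corollary \ref{c1}}
Let $\sigma^2:=c'I^{-1}c$. By Theorem \ref{t3}(i), the endpoints of the interval are $c'\hat\theta_T+T^{-1/2}(c'B_T\pm z\sigma+o_p(1))$. By Theorem \ref{t3}(ii), $c'\sqrt T(\hat\theta_T-\theta_0)+c'B_T\dto\cN(0,\sigma^2(1+\rho_c))$. This gives the coverage.

Put $R:=I^{-1/2}KI^{-1/2}$, whose eigenvalues lie in $[0,1]$. Then
\begin{equation}\label{eR}
\Sigma=I^{-1/2}(R-R^2)I^{-1/2}\le\tfrac14I^{-1},
\end{equation}
so $\rho_c\le1/4$.

Up to $o_p(1)$, the bootstrap critical value is the quantile of a $\chi_d^2$ law with non-centrality $B_T'IB_T$. It is asymptotically independent of $LR_T$. If $\Sigma\ne0$, its limit exceeds the central quantile almost surely, which proves the claim on the size.

For sharpness, let $N$ be unit Poisson and $\lambda(t;\theta)=e^{\theta x(t)}$, with $\theta_0=0$. Take $x(t)=f(d_1)+f(d_2)$, where $f(v)=2e^{-v}-1$, $d_1$ is the time since the last event, and $d_2$ is the preceding waiting time. Then $\bar g=f$, $K=1/3$ and $I=2/3$, so $R=1/2$ and $\rho_c=1/4$.

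Assumptions \ref{a1} and \ref{a2} clearly hold. The ratios $(t_k^*-t_{k-1}^*)/V_k$ tend to one uniformly, so $n^*/T\pto1$. The profiles have uniformly bounded variation. The averages in Assumption \ref{a3}(b) reduce, up to $o_p(1)$, to averages of functions of the $1$-dependent pairs $(V_{k-1},V_k)$, which converge by Lemma \ref{lres}(c) and Chebyshev's inequality. So Assumption \ref{a3} holds as well.\qed

\section{Proofs for Hawkes processes}\label{sD}

Define
\[
\Xi(t):=1+\int_{(-\infty,t]}\Gamma(t-s)\,dN(s),\qquad q(t):=(\partial^j\lambda(t;\cdot))_{j\le2},
\]
with the supremum norm over $U$ for $q$. Between events, $\Xi$ is non-increasing, and $q$ is bounded by $C\Xi$ and locally Lipschitz with constant $C\Xi$. Since $\lambda\ge\min_U\mu>0$, the process $y$ is bounded by $C\Xi^2$ and is locally Lipschitz between events with constant $C\Xi^3$.

The process $N$ is a Poisson cluster process (Hawkes and Oakes, 1974), hence ergodic. The $k$th cumulant of $N(0,1]$ is at most $\mu_0$ times the $k$th moment of the cluster size, which is finite. By Minkowski's inequality, $\sup_{[0,1]}\Xi$ has all moments. This proves Assumptions \ref{a1} and \ref{a2}, except for $I>0$, which is proved in Section \ref{sD3}.

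\subsection{Verification of Assumption \ref{a3}(a)}
Let $\Xi^*$ and $q^*$ be computed from the original events up to $0$ and the bootstrap events in $(0,T]$. We show that, for every $p\ge1$,
\begin{equation}\label{emom}
\int_0^T\Xi^*(t)^p\,dt+\sum_{k=0}^{n^*}\Xi^*(t_k^*)^p=O_p(T).
\end{equation}

Fix $a<b'<b<1$, and $r>0$ with $e^r/(1+r/b)<1$. Write $\gamma^*$ for the kernel at $\theta_T^*$. With probability tending to one, $\int\gamma^*\le b'$ and $\int e^{r(1-v/b)}dF_T\le1$. We work on this event. Put
\[
Y_j:=\sup_{l\ge0}\big(l-(S_{j+l}-S_j)/b\big).
\]
The maximal inequality for non-negative supermartingales gives $P^*(Y_j>x)\le e^{-rx}$.

The baseline and the events up to $0$ contribute at most $C\Xi(0)$ to $\lambda^*$. So if $t_k^*\le T$, then $b(k-Y_0)\le S_k\le C\Xi(0)T+b'k$. Hence $n^*\le C(\Xi(0)T+Y_0)$ and $\sum_{j\le n^*}Y_j^p=O_p(T)$.

Let $\nu(t)$ be the number of bootstrap events in $(t-1,t]\cap(0,T]$. If $\nu(t)\ge1$, let $j(t)$ be the index of the first of them. The increment of $\Lambda^*$ over this set is at most $C\Xi(0)+(\gamma^**\nu)(t)$. By the definition of $Y_j$,
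\[
\nu(t)\le1+Y_{j(t)}+b^{-1}\big(C\Xi(0)+(\gamma^**\nu)(t)\big)\qquad\text{whenever }\nu(t)\ge1 .
\]
Each index $j$ equals $j(t)$ on a set of length at most one, and $\nu$ is bounded and vanishes outside $[0,T+1]$. Young's convolution inequality gives
\[
\|\nu\|_{L^p}\le O_p(T^{1/p})+(b'/b)\|\nu\|_{L^p},
\]
so $\int\nu^p=O_p(T)$. As $\nu(i)\le\nu(i-u)+\nu(i+1-u)$ for $u\in[0,1]$, also $\sum_i\nu(i)^p=O_p(T)$ over integers $i$. For $i\ge1$,
\[
\sup_{(i-1,i]}\Xi^*\le\Xi(0)+\sum_{l\ge0}\Gamma((l-1)^+)\nu(i-l).
\]
Young's inequality for sequences and the Cauchy--Schwarz inequality now give \eqref{emom}.

Along the $k$th profile, $\Xi^*\le\Xi^*(t_{k-1}^*)$ and $dt/dv\le1/\min_U\mu$. Hence $\nv{y_k}\le C\Xi^*(t_{k-1}^*)^3$ and $\sup_v\|y_k(v)\|\le C\Xi^*(t_{k-1}^*)^2$. By \eqref{emom}, $(y_k)$ is tame.

\subsection{Verification of Assumption \ref{a3}(b)}
Let $Q_T$ be the average, over $t\in[0,T]$, of the point masses at the bootstrap configuration seen from $t$. It is a random probability on the space of locally finite counting measures, with the vague topology. We first show that $Q_T\pto P$.

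The bounds on $\nu$ make $Q_T$ tight. Take a subsequence along which $Q_T$ converges in law, jointly with the countably many normalized $O_p$ quantities used in this appendix. By Skorokhod's representation we may treat the convergence as almost sure. Along a further subsequence, the same holds for the countably many $o_p(1)$ statements below. The limit $Q$ is almost surely stationary, and has finite moments of $N(0,1]$.

\emph{The limit is simple.} If $t_k^*-t_{k-1}^*\le\delta$, then $V_k\le C\delta\,\Xi^*(t_{k-1}^*)$. So either $V_k\le C\sqrt\delta$ or $\Xi^*(t_{k-1}^*)>\delta^{-1/2}$. By Lemma \ref{lres}(c) and \eqref{emom}, the number of such $k\le n^*$ is at most $\sqrt\delta\,O_p(T)+o_p(T)$. Having two points in $(0,1)$ at distance less than $\delta$, counted with multiplicity, is an open condition. Letting $\delta\to0$ shows that $Q$ has no multiple points.

\emph{Truncation.} Let $q^L$ be $q$ with only lags below $L$ retained. Then
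\begin{equation}\label{etr}
\frac1T\int_0^T\|q^*-q^{*L}\|\,dt\le C\frac{n^*}T\int_L^\infty\Gamma+o_p(1),
\end{equation}
because the contribution of the events up to $0$ tends to zero as $t\to\infty$. Likewise $E_Q\|q(0)-q^L(0)\|\to0$ as $L\to\infty$. The variable $q^L(0)$ is continuous at every configuration with no point at $0$ or $-L$, hence $Q$-almost everywhere. It follows that the time-averaged joint law of the shifted configuration and $q^*(t)$ converges weakly to the law of $(N,q(0))$ under $Q$. Functions of polynomial growth in $q^*$ are uniformly integrable by \eqref{emom}.

\emph{The limit has the Hawkes intensity.} Consider processes
\[
\Psi(t)=f_0\Big(\int f_1(t-s)\,dN(s),\dots,\int f_l(t-s)\,dN(s)\Big),
\]
where $f_1,\dots,f_l\in C_c^1(0,\infty)$ and $f_0$ is bounded with bounded continuous gradient. The $k$th profile of $\Psi^*$ is bounded. Its slope is at most a constant times the number of events in a window of fixed length ending at $t_{k-1}^*$. Since $\sum_i\nu(i)^2=O_p(T)$, these profiles are tame. Lemma \ref{lsum}(i) gives $T^{-1}\int_0^T\Psi^*(dN^*-d\Lambda^*)\pto0$. Passing to the limit, with $\theta_T^*\to\theta_0$,
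\[
E_Q\int_0^1\Psi\,dN=E_Q[\Psi(0)\lambda(0;\theta_0)] .
\]
Both sides are integrals of $\Psi(0)$ against finite measures on $\mathcal F_{0-}$, and a countable family of such $\Psi(0)$ determines these measures. So the identity holds for all bounded $\mathcal F_{0-}$-measurable $\Psi(0)$. By Papangelou's theorem (Baccelli and Br\'emaud, 2003, Section 1.9), this identity says that $\lambda(\cdot;\theta_0)$ is the intensity of $N$ under $Q$.

When the kernel has integral below one, there is exactly one stationary law with finite mean and this intensity (Br\'emaud and Massouli\'e, 1996, Theorem 1). Hence $Q=P$ almost surely, and so $Q_T\pto P$.

\emph{The averages.} Since $Q_T\pto P$, the fraction of $[0,T]$ with no event in the preceding $L_1$ time units is small when $L_1$ is large. At all other $t>L_1$ beyond $t_1^*$, truncating the kernel changes $A^*(t)$ by at most $\int_{t-L_1}^t\|q^*-q^{*L}\|\,ds$. By \eqref{etr}, the time average of this error is small when $L$ is large. The truncated variable is $P$-almost everywhere continuous in the configuration and in $\theta$.

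Hence the time-averaged law of $(A^*,q^*)$ converges weakly, in probability, to the law of $(A(0),q(0))$. The integrands in Assumption \ref{a3}(b) are continuous functions of $(A^*,q^*,\theta_T^*)$, with values in $\mathbb R$ or in $C(U;\mathbb R^{d\times d})$, and are bounded by $C\Xi^{*3}$. By \eqref{emom} their averages converge to the stated limits.

\subsection{Completion of the proof of Theorem \ref{t4}}\label{sD3}
Let $E^0$ denote Palm expectation, with an event at $0$. Let $g(v)$ be the value of $\xi$ at transformed time $v$ after $0$ if no further event occurs. The function $g$ is $\mathcal F_0$-measurable, continuous and bounded by $C\Xi(0)$, which is integrable under $E^0$. Moreover $\xi(t_1)=g(v_1)$, where $v_1$ is unit exponential and independent of $\mathcal F_0$. The past seen from $t_1$ has law $P^\circ$. Therefore $\bar g(v)=E^0g(v)$.

As $v\to\infty$, we have $g(v)\to(1/\mu_0,0,\dots,0)'$, and the same holds for $\bar g$ by dominated convergence. The first component of $\bar g(A)$ has $P^\circ$-mean $1/m=(1-a)/\mu_0<1/\mu_0$. So $\bar g$ is not constant, and $K\ne0$.

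\medskip\noindent\emph{Claim. If $c'\xi(0)$ is $P^\circ$-almost surely a function of $A(0)$, then it equals a constant $\kappa$. If $\kappa=0$, then $c=0$.}

\medskip
Under the hypothesis, $c'g(v)$ is non-random for almost every $v$, and by continuity for every $v$. Let $\kappa:=c'g(0+)$. Put $k(x):=c'\partial\gamma(x)-\kappa\gamma(x)$ and $k_0:=c_1-\kappa\mu_0$, all evaluated at $\theta_0$. For $i\ge1$ let
\[
k_i(x):=\int_{(-\infty,t_i]}k(x+t_i-s)\,dN(s).
\]
Since $c'\partial\lambda=\kappa\lambda$ immediately after every event, almost surely
\[
k_0+k(0)+k_i(t_{i+1}-t_i)=0\qquad\text{for all }i\ge1 .
\]
Given $\mathcal F_{t_i}$, the waiting time $t_{i+1}-t_i$ has a positive density on $(0,\infty)$. By continuity, $k_0+k(0)+k_i(x)=0$ for all $x>0$. Letting $x\to\infty$ gives $k_0+k(0)=0$, so $k_i\equiv0$ for every $i$. Then $k(x)=k_2(x)-k_1(x+t_2-t_1)=0$, and hence $k_0=0$. Thus $c'\xi\equiv\kappa$. If $\kappa=0$, then $c_1=0$ and $c'\partial\gamma\equiv0$, so $c=0$ by linear independence. This proves the claim.

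The claim gives $I>0$, which completes part (i). If $c'Kc=c'Ic$, then $\av{(c'\xi-c'\tilde g(A))^2}=0$. By the claim, $c'\xi$ is then a constant, and its $P^\circ$-mean is zero, so $c=0$. Hence $R$ has no eigenvalue equal to one. By \eqref{eR}, $c'\Sigma c=0$ if and only if $RI^{-1/2}c=0$, that is, $KI^{-1}c=0$. Since $K\ne0$, we get $\Sigma\ne0$. Part (ii) follows from Theorem \ref{t3}(ii).

For part (iii), write $\theta_0=(\mu,\alpha,\beta)'$ and $s_0:=(\mu,\alpha,0)'$. Then $s_0'\xi\equiv1$, so $Ks_0=0$ and
\[
Is_0=\av\xi=E\partial\lambda(0)=(1,\ m/\beta,\ -\alpha m/\beta^2)' .
\]
This vector is $1-a$ times the gradient of the mean intensity. It remains to show that $s_0$ spans the kernel of $K$.

Let $Kc=0$, so that $c'\bar g$ is constant. Subtracting a multiple of $s_0$, we may assume $c_1=0$. Letting $v\to\infty$ shows that $c'\bar g\equiv0$. Hence $c'\av\xi=0$, that is, $c_2=c_3\alpha/\beta$. Since $dv=\lambda\,dt$ along the profile,
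\begin{align*}
0=\int_0^\infty c'\bar g\,dv&=E^0\int_{(-\infty,0]}\int_0^\infty\big(c_2-c_3\alpha(t-s)\big)e^{-\beta(t-s)}dt\,dN(s)\\
&=-\frac{c_3\alpha}\beta\,E^0\int_{(-\infty,0]}|s|e^{\beta s}dN(s).
\end{align*}
The last expectation is positive, so $c_3=0$ and $c_2=0$. Finally, $Is_0$ has three non-zero components, while the gradients of $\mu$, $\alpha$, $\beta$ and $\alpha/\beta$ each have a zero component. None of them is proportional to $Is_0$.\qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Baccelli, F. and P. Br\'emaud (2003). \emph{Elements of Queueing Theory}, 2nd ed. Springer.

Beran, R. (1997). Diagnosing bootstrap success. \emph{Ann. Inst. Statist. Math.} 49, 1--24.

Br\'emaud, P. and L. Massouli\'e (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24, 1563--1588.

Cavaliere, G. and I. Georgiev (2020). Inference under random limit bootstrap measures. \emph{Econometrica} 88, 2547--2574.

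Cavaliere, G., Y. Lu, A. Rahbek and J. St\ae rk-\O stergaard (2023). Bootstrap inference for Hawkes and general point processes. \emph{J. Econometrics} 235, 133--165. Numbering refers to arXiv:2104.03122, version of September 2021.

Durbin, J. (1973). Weak convergence of the sample distribution function when parameters are estimated. \emph{Ann. Statist.} 1, 279--290.

Efron, B. and I. M. Johnstone (1990). Fisher's information in terms of the hazard rate. \emph{Ann. Statist.} 18, 38--62.

Hall, P. and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Hawkes, A. G. and D. Oakes (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11, 493--503.

Hjort, N. L. (1990). Goodness of fit tests in models for life history data based on cumulative hazard rates. \emph{Ann. Statist.} 18, 1221--1258.

Jacod, J. (1975). Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} 31, 235--253.

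Kling, J. C. F. and M. Vetter (2024). On goodness-of-fit testing for self-exciting point processes. arXiv:2407.09130.

Lahiri, S. N. (1992). Bootstrapping $M$-estimators of a multiple linear regression parameter. \emph{Ann. Statist.} 20, 1548--1570.

Ogata, Y. (1978). The asymptotic behaviour of maximum likelihood estimators for stationary point processes. \emph{Ann. Inst. Statist. Math.} 30, 243--261.

Shorack, G. R. (1982). Bootstrapping robust regression. \emph{Comm. Statist. Theory Methods} 11, 961--972.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

van der Vaart, A. W. and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\par}
\end{document}
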